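\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem*{sthm}{Theorem}
\newtheorem*{llem}{Lemma}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem*{rem}{Remark}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\PP}{\mathbb{P}}

\begin{document}
\title[Chang's Conjecture and partial memory]
{Chang's Conjecture for triples and collapses with partial memory}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We force Chang's Conjecture for triples from a 2-huge cardinal by a single
iteration with partial memory. The poset is a complete suborder of its image
under the embedding, and one master condition lifts the embedding through all
of it.
\end{abstract}
\maketitle

\section{Introduction}
The downward L\"owenheim--Skolem theorem controls the size of an elementary
substructure. Chang's Conjectures ask to control the sizes of some
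distinguished subsets at the same time. The version for triples, written
$(\nu_0,\nu_1,\nu_2)\twoheadrightarrow(\mu_0,\mu_1,\mu_2)$, reads:
\begin{quote}
Each structure on $\nu_0$ in a countable language has an elementary
substructure $x$ with $|x\cap\nu_k|=\mu_k$ for $k=0,1,2$.
\end{quote}

The version for pairs was first shown consistent by Silver.
Kunen~\cite{ku} obtained it by collapsing a huge cardinal so that the
embedding lifts below a master condition, and his method also works at
larger cardinals (see \cite{ff}). Foreman~\cite{f} carried it over to triples:

\begin{sthm}[Foreman]
A 2-huge cardinal can be made $\omega_1$ in a generic extension satisfying
$(\omega_3,\omega_2,\omega_1)\twoheadrightarrow(\omega_2,\omega_1,\omega)$.
\end{sthm}

Shioya~\cite{sh13} sketched a simplified construction. The simplest complete
proof that we know of is in \cite{es}. It uses posets built from Easton
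collapses, which we recall in \S7.

\begin{sthm}[Eskew--Shioya]
If $j:V\to M$ witnesses that $\kappa$ is 2-huge and $\mu<\kappa$ is regular,
then $R(\kappa,j(\kappa))*\dot E(j(\kappa),j^2(\kappa))$ forces
$j^n(\kappa)=\mu^{+(n+1)}$ for $n\le2$, together with
$(\mu^{+3},\mu^{+2},\mu^+)\twoheadrightarrow(\mu^{+2},\mu^+,\mu)$.
\end{sthm}

There the poset is defined by a simultaneous recursion with a system of
projections and coherent lists of names. The embedding is lifted in stages,
with three kinds of master conditions, and the central step is to make a
large diagram of projections commute.

We reach the same conclusion from the same hypothesis without this apparatus.
In \S3 we attach a poset $Q(A)$ to each suitable set $A$ of quadruples of
ordinals, among them certain explicit sets $D(\alpha,\beta)$. We prove

\begin{thm}\label{main}
Let $j:V\to M$ witness that $\kappa$ is 2-huge, and fix a regular
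$\mu<\kappa$. Then
$$\PP=Q\bigl(D(\kappa,j^2(\kappa))\cap D(j(\kappa),j^2(\kappa))\bigr)$$
adds no sequences of ordinals of length $<\mu$, and forces
$j^n(\kappa)=\mu^{+(n+1)}$ for $n\le2$, together with
$(\mu^{+3},\mu^{+2},\mu^+)\twoheadrightarrow(\mu^{+2},\mu^+,\mu)$.
\end{thm}

Two things shorten the proof. First, the index set of $\PP$ is a subset of
that of $j(\PP)$. All the generic filters needed for the lifting are therefore
restrictions of a single one, and no coherence has to be arranged. Second, the
master condition is defined by the same rule at every coordinate and is
verified by one induction.

The use of collapses computed in inner models is due to Kunen, and for triples
to Foreman. The sets $D(\alpha,\beta)$ are modeled on the posets
$R(\alpha,\beta)$ of \cite{es}. Our supports are adapted from Laver's
collapse~\cite{l} (see also \cite{e}), and Lemma~\ref{term} is a form of his
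term forcing argument. Iteration with partial memory is a known technique
(see \cite{s} or \cite[\S4.2]{h}).

The proof of Theorem~\ref{main} ends in \S6 and uses no result of \cite{es}.
Since $\PP$ is not the poset of Eskew and Shioya, we add in \S7 a short proof
for their poset as well.

\section{Preliminaries}
We fix an elementary embedding $j:V\to M$ with critical point $\kappa$, put
$$\lambda=j(\kappa),\qquad\theta=j(\lambda),$$
and assume $M^\theta\subset M$. This is what it means for $j$ to witness that
$\kappa$ is 2-huge. By elementarity and the closure of $M$, the cardinals
$\kappa$, $\lambda$ and $\theta$ are Mahlo, $V_{\theta+1}\subset M$, and
$j|V_\theta\in M$. We also fix an infinite regular $\mu<\kappa$.

By the use of Skolem functions,
$(\nu_0,\nu_1,\nu_2)\twoheadrightarrow(\mu_0,\mu_1,\mu_2)$ holds if each
$f:\nu_0^{<\omega}\to\nu_0$ admits a set $x\subset\nu_0$ that is closed under
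$f$ and satisfies $|x\cap\nu_k|=\mu_k$ for $k=0,1,2$.

A poset is a preorder with a top element. It is $\delta$-closed if descending
sequences of length $<\delta$ have lower bounds. A projection $\pi:P\to R$ is
a map preserving the order and the top such that each $r\le\pi(p)$ is extended
by $\pi(p')$ for some $p'\le p$. In this case each extension by $R$ is
contained in an extension by $P$. We use two textbook facts (see \cite{c}).

\begin{llem}[Easton]
If $\delta$ is regular and uncountable, $P$ is $\delta$-cc and $T$ is
$\delta$-closed, then $\delta$ remains regular after forcing with $P\times T$.
\end{llem}

\begin{llem}[Silver]
If $G\subset P$ is $V$-generic, $K\subset j(P)$ is $M$-generic and
$j[G]\subset K$, then $j$ lifts to an elementary embedding $V[G]\to M[K]$,
given by $\tau^G\mapsto j(\tau)^K$.
\end{llem}

\section{Iteration with partial memory}
This section defines the posets $Q(A)$ and establishes their basic properties.

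A \emph{coordinate} is a quadruple of ordinals
$t=(\iota_t,\alpha_t,\beta_t,\xi_t)$ such that $\beta_t\ge\mu$ is a regular
cardinal and
$$\iota_t,\alpha_t<\beta_t\le\xi_t.$$
It stands for the $\iota_t$-th value of the $\alpha_t$-th generic map from
$\beta_t$ onto $\xi_t$. We call $\xi_t$ the \emph{height} of $t$, and let
$C_\gamma$ be the set of coordinates of height $<\gamma$. For $\alpha<\beta$
put
$$D(\alpha,\beta)=C_\alpha\cup
\{t\in C_\beta:\alpha_t=\alpha\text{ or }\beta_t=\alpha\}.$$
The \emph{memory} of $t$ is $D_t=D(\alpha_t,\beta_t)$. All its members have
smaller height than $t$.

A set $A$ of coordinates is \emph{closed} if $D_t\subset A$ for all $t\in A$.
Each $C_\gamma$ is closed, and so are intersections of closed sets. Each
$D(\alpha,\beta)$ is closed too. Indeed, let $t\in D(\alpha,\beta)$. If
$t\in C_\alpha$ or $\beta_t=\alpha$, then $D_t\subset C_\alpha$. Otherwise
$D_t=D(\alpha,\beta_t)$ with $\beta_t<\beta$.

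A set $s$ of coordinates is a \emph{support} if
\begin{itemize}
\item[(S1)] $|s\cap C_\delta|<\delta$ for each inaccessible $\delta$, and
\item[(S2)] $\{\iota_t,\alpha_t:t\in s,\ \beta_t=\beta\}$ is bounded in
$\beta$ for each regular $\beta$.
\end{itemize}
By regularity we have the following.
\begin{itemize}
\item[$(\dagger)$] A union of at most $\nu$ supports satisfies (S1) at each
$\delta>\nu$ and (S2) at each $\beta>\nu$.
\end{itemize}
In particular the supports are closed under finite unions. They are also
closed under subsets and include the singletons.

For closed $A$, let $Q(A)$ be the set of functions $p$ such that $\dom p$ is a
support contained in $A$, and each $p(t)$ is a nice $Q(D_t)$-name for an
ordinal $<\xi_t$. Let $q\le p$ iff $\dom q\supset\dom p$ and
$$q|D_t\Vdash_{Q(D_t)}q(t)=p(t)\quad\text{for all }t\in\dom p.$$
This is a recursion on the least $\gamma$ with $A\subset C_\gamma$, and its
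only parameter is $\mu$. Restriction to a closed set preserves $\le$, from
which transitivity follows. Note that $q\supset p$ implies $q\le p$. So for
each support $s\subset A$, the conditions whose domain contains $s$ are dense.

\begin{lem}\label{sub}
If $A\subset B$ are closed, then $Q(A)$ is a complete suborder of $Q(B)$.
Moreover each $p\in Q(B)$ is compatible with every $q\le p|A$ in $Q(A)$.
\end{lem}

\begin{proof}
The two orders agree on $Q(A)$. So do the compatibility relations, as
restriction to $A$ preserves the order. If $q\le p|A$ in $Q(A)$, then
$q\cup p|(B\setminus A)$ extends both $q$ and $p$. Hence maximal antichains of
$Q(A)$ stay maximal in $Q(B)$.
\end{proof}

Let $G\subset Q(A)$ be generic. Any two members of $G$ have a common extension
in $G$, so we can define the \emph{generic function} $g$ on $A$ by
$$g(t)=p(t)^G\quad\text{for any }p\in G\text{ with }t\in\dom p.$$

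\begin{lem}\label{gen}
If $q\in Q(A)$ and $q(t)^G=g(t)$ for all $t\in\dom q$, then $q\in G$.
\end{lem}

\begin{proof}
Take $r\in G$ that forces the hypothesis and has $\dom r\supset\dom q$. For
$t\in\dom q$ we have $r\Vdash r(t)=q(t)$, and hence
$r|D_t\Vdash_{Q(D_t)}r(t)=q(t)$ by Lemma~\ref{sub}. Thus $r\le q$.
\end{proof}

If $\delta$ is inaccessible, then $Q(C_\gamma)\in V_\delta$ for all
$\gamma<\delta$ by induction. By (S1) it follows that
$Q(C_\delta)\subset V_\delta$.

\begin{lem}\label{cc}
If $\delta$ is Mahlo and $A\subset C_\delta$ is closed, then $Q(A)$ is
$\delta$-cc.
\end{lem}

\begin{proof}
Let $p_\gamma\in Q(A)$ for $\gamma<\delta$. For inaccessible $\gamma$ we have
$p_\gamma|C_\gamma\in V_\gamma$. By Fodor's lemma $p_\gamma|C_\gamma$ is
constant on a stationary set. Take $\gamma<\gamma'$ in this set with
$\dom p_\gamma\subset C_{\gamma'}$. Then $p_\gamma\cup p_{\gamma'}$ is a
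function, and so it is a common extension.
\end{proof}

\begin{lem}\label{term}
Let $\delta$ be regular and $A$ closed, with $\beta_t\ge\delta$ for all
$t\in A\setminus C_\delta$. Then there are a $\delta$-closed poset $T$ and a
projection $Q(A\cap C_\delta)\times T\to Q(A)$.
\end{lem}

\begin{proof}
Let $T$ be the set of $r\in Q(A)$ with $\dom r\cap C_\delta=\emptyset$,
ordered by reverse inclusion. It is $\delta$-closed by $(\dagger)$. The map
$(p,r)\mapsto p\cup r$ preserves the order and the top.

Given $q\le p\cup r$, form $q'$ from $q$ by replacing $q(t)$ with $r(t)$ for
each $t\in\dom r$. We have $q'|C_\gamma\le q|C_\gamma$ by induction on
$\gamma$. Indeed, for $t\in\dom r\cap C_\gamma$ the induction hypothesis gives
$q'|D_t\le q|D_t$, and the latter forces $q(t)=r(t)$. So $q'\le q$, and $q'$
is the image of $(q|C_\delta,q'|(A\setminus C_\delta))\le(p,r)$.
\end{proof}

\section{The main forcing}
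Here we determine the cardinals of the extension and compare $\PP$ with
$j(\PP)$.

Let $I=D(\kappa,\theta)\cap D(\lambda,\theta)$, so that
$\PP=Q(I)\subset V_\theta$. The closed set $I$ is the disjoint union of
$C_\kappa$ and
\begin{align*}
I_1&=\{t\in C_\lambda:\beta_t=\kappa\},\\
I_2&=\{t\in C_\lambda:\alpha_t=\kappa\},\\
I_3&=\{t\in C_\theta:\alpha_t=\kappa,\ \beta_t=\lambda\}.
\end{align*}

\begin{prop}\label{card}
$\PP$ adds no sequences of ordinals of length $<\mu$, and forces
$\kappa=\mu^+$, $\lambda=\mu^{+2}$ and $\theta=\mu^{+3}$.
\end{prop}

\begin{proof}
Lemma~\ref{term} applies to $I$ with each of
$\delta=\mu,\kappa,\lambda,\theta$. For $\delta=\mu$ it gives the first
assertion, since $C_\mu=\emptyset$. In the other cases $\delta$ remains
regular by Lemma~\ref{cc} and Easton's lemma.

Let $(\alpha,\beta,\gamma)$ be one of $(0,\mu,\kappa)$, $(0,\kappa,\lambda)$
and $(\kappa,\lambda,\theta)$, and let $\beta\le\xi<\gamma$. All the
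coordinates $(\iota,\alpha,\beta,\xi)$ with $\iota<\beta$ are in $I$. By (S2)
each condition omits one of them, to which we may assign any ordinal $<\xi$.
So $\iota\mapsto g(\iota,\alpha,\beta,\xi)$ maps $\beta$ onto $\xi$.
\end{proof}

\begin{lem}\label{incl}
$I\subset j(I)$, and $\PP$ is a complete suborder of $j(\PP)$.
\end{lem}

\begin{proof}
As $V_{\theta+1}\subset M$, the models $V$ and $M$ compute $I$, $Q(I)$ and the
antichains of $Q(I)$ in the same way. In $M$ we have $j(\PP)=Q(j(I))$ and
$j(I)=D(\lambda,j(\theta))\cap D(\theta,j(\theta))$. Therefore
$$j(I)\cap C_\theta=D(\lambda,\theta)\supset I,$$
and Lemma~\ref{sub} applies in $M$.
\end{proof}

\section{The master condition}
From now until the end of \S6, the notions of \S3 are computed in $M$ whenever
they concern $j(I)$. Our goal in this section is

\begin{prop}\label{master}
There is $m\in j(\PP)$ with $\dom m\cap I=\emptyset$ such that
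$j[K\cap\PP]\subset K$ for every $V$-generic $K\subset j(\PP)$ containing $m$.
\end{prop}

The domain of $m$ will be $S=S_1\cup S_2\cup S_3$, where
$$S_k=\bigcup\{j(s):s\subset I_k\text{ is a support}\}.$$
The last clause of the next lemma is the reason for our choice of memories.
It plays the part of \cite[Lemma~3.1]{f} and of the diagram in
\cite[Lemma~9]{es}.

\begin{lem}\label{memory}
$S$ is a support in $M$ and is disjoint from $I$. For each $u\in S$ there is
a support $s\subset I\cap D_u$ with $u\in j(s)$.
\end{lem}

\begin{proof}
By (S1), at most $\lambda$ supports are contained in $C_\lambda$ and at most
$\theta$ in $C_\theta$. So in $M$ each of $S_1$ and $S_2$ is a union of at
most $\lambda$ supports disjoint from $C_\lambda$, and $S_3$ is a union of at
most $\theta$ supports disjoint from $C_\theta$. By $(\dagger)$ all three
satisfy (S1). We check the remaining claims for each $S_k$ in turn. Let
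$u\in j(s)$, where $s\subset I_k$ is a support.

\emph{Case $k=1$.} By (S2) the ordinals $\iota_t,\alpha_t$ for $t\in s$ have
a bound below $\kappa$, which $j$ fixes. Hence $\iota_u,\alpha_u<\kappa$ and
$\beta_u=\lambda$. So $u\notin I$, and $S_1$ satisfies (S2). Let
$s'=\{t\in s:\alpha_t=\alpha_u\}$. Then $s'\subset D(\alpha_u,\lambda)=D_u$,
and $u\in j(s')$ because $j(\alpha_u)=\alpha_u$.

\emph{Case $k=2$.} Here $\alpha_u=\lambda<\beta_u$. So $u\notin I$ and
$s\subset C_\lambda\subset D_u$. Also $S_2$ satisfies (S2) by $(\dagger)$.

\emph{Case $k=3$.} Here $\alpha_u=\lambda$ and $\beta_u=\theta$. So
$u\notin I$ and $s\subset I\subset D(\lambda,\theta)=D_u$. By (S2) for $s$ we
have $\iota_u<\sup j[\lambda]<\theta$. Thus $S_3$ satisfies (S2).
\end{proof}

\begin{proof}[Proof of Proposition~\ref{master}]
We define $m$ in $M$, using $j|\PP\in M$. Let $u\in S$. By
Lemma~\ref{memory}, the conditions $p\in Q(I\cap D_u)$ with $u\in\dom j(p)$
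are dense in $Q(I\cap D_u)$. Choose a maximal antichain $W_u$ consisting of
such conditions. By Lemma~\ref{sub} it is also maximal in $Q(D_u)$. For each
$p\in W_u$, $j(p)(u)$ is a $Q(D_u)$-name for an ordinal $<\xi_u$. Mix these
into one nice $Q(D_u)$-name $m(u)$, so that
$$p\Vdash m(u)=j(p)(u)\quad\text{for all }p\in W_u.$$
By Lemma~\ref{memory}, $m\in j(\PP)$ and $\dom m\cap I=\emptyset$.

Let $K\ni m$ be generic, let $g$ be its generic function, and put
$G=K\cap\PP$. By Lemma~\ref{gen} it is enough to prove
$$j(p)(u)^K=g(u)\quad\text{whenever }p\in G\text{ and }u\in\dom j(p).$$
We do so by induction on the height of $u$, for all $p$ at once. If
$u\notin S$, then $u$ is in the domain of $j(p|C_\kappa)=p|C_\kappa$. So
$j(p)(u)=p(u)$, and the equation holds because $p\in K$.

Now let $u\in S$. Take $p'\in W_u\cap K$. Then $p'\in G$, so some $r\in G$
extends both $p$ and $p'$. Since $j(r)\le j(p),j(p')$, we have
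$$j(r)|D_u\Vdash j(p)(u)=j(p')(u).$$
The members of $D_u$ have smaller height than $u$. So $j(r)|D_u\in K$, by the
induction hypothesis for $r$ and Lemma~\ref{gen}. Therefore
$j(p)(u)^K=j(p')(u)^K=m(u)^K=g(u)$.
\end{proof}

\begin{rem}
Case $k=1$ depends on $j$ fixing the bound in (S2). This is how the ``ghost
coordinates'' discussed in \cite[\S6]{es} are avoided, both there and here.
We make no claim about quadruples.
\end{rem}

\section{Proof of Theorem~\ref{main}}
Only the usual reflection argument is left.

\begin{proof}[Proof of Theorem~\ref{main}]
In view of Proposition~\ref{card}, we must show that no $p\in\PP$ forces the
failure of $(\theta,\lambda,\kappa)\twoheadrightarrow(\lambda,\kappa,\mu)$.
Let $p\in\PP$, and take $m$ from Proposition~\ref{master}. Their domains are
disjoint, so $p\cup m\in j(\PP)$. Let $K\subset j(\PP)$ be $V$-generic with
$p\cup m\in K$. By Lemma~\ref{incl}, $G=K\cap\PP$ is $V$-generic, and it
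contains $p$. As $j[G]\subset K$, we can lift $j$ to $j:V[G]\to M[K]$.

Let $f:\theta^{<\omega}\to\theta$ be in $V[G]$. The set $x=j[\theta]$ belongs
to $M$ and is closed under $j(f)$. In $M[K]$ we have $\lambda=\mu^+$ and
$\theta=\mu^{+2}$ by elementarity, and hence
$$|x|=\theta=j(\lambda),\qquad
|x\cap j(\lambda)|=\lambda=j(\kappa),\qquad
|x\cap j(\kappa)|=|\kappa|=j(\mu).$$
By elementarity, $V[G]$ has a set $y\subset\theta$ closed under $f$ with
$|y|=\lambda$, $|y\cap\lambda|=\kappa$ and $|y\cap\kappa|=\mu$.
\end{proof}

\section{The poset of Eskew and Shioya}
This section is not needed for Theorem~\ref{main}. It proves the theorem of
\cite{es} for the poset named there. We keep the stages of the original
lifting, but replace the diagram and Foreman's lemma by the observation behind
Lemma~\ref{memory}: each inner model can compute the part of the generic
filter that its master condition needs.

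We first recall the definition from \cite[\S5]{es}, in terms of generic
filters. The letters $\alpha,\beta,\gamma,\zeta$ now range over $\mu$ and the
Mahlo cardinals above $\mu$. The Easton collapse $E(\beta,\gamma)$ of
\cite{sh} is the Easton support product of the trees $\xi^{<\beta}$, over the
cardinals $\xi\in(\beta,\gamma)$ with $|\xi^{<\xi}|=\xi$. We identify a generic
filter on it with the array of ordinals that it adds. The poset $P(\gamma)$ is
the Easton support product, over $\beta<\gamma$, of the ${<}\beta$-support
products of $\beta$ copies of $E(\beta,\gamma)$. For a generic
$G\subset P(\gamma)$, let $e_{\alpha\beta}$ be the array added by the
$\alpha$-th copy of $E(\beta,\gamma)$, and $G|\alpha$ the restriction of $G$
to $P(\alpha)$.

The posets $R(\alpha,\gamma)\subset V_\gamma$ are defined together with
projections $\pi_{\alpha\gamma}:P(\gamma)\to R(\alpha,\gamma)$. We write
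$G_\alpha$ for the generic filter generated by $\pi_{\alpha\gamma}[G]$. First,
$R(\mu,\gamma)=P(\gamma)$ and $G_\mu=G$. For $\alpha>\mu$, a condition in
$R(\alpha,\gamma)$ is a triple $(p,q,r)$ such that
\begin{itemize}
\item $p\in P(\alpha)$;
\item $q$ is defined at fewer than $\alpha$ indices $\zeta<\alpha$, and
$q(\zeta)$ is an $R(\zeta,\alpha)$-name for a condition in
$\dot E(\alpha,\gamma)$;
\item $r$ is defined on an Easton set of indices $\beta\in(\alpha,\gamma)$,
and $r(\beta)$ is a $P(\alpha)$-name for a condition in $\dot E(\beta,\gamma)$.
\end{itemize}
The order is that of an iteration, with the comparison at $q(\zeta)$ forced by
$\pi_{\zeta\alpha}(p)$. The filter $G_\alpha$ is given by $G|\alpha$ and the
arrays
$$\eta_{\zeta\alpha}\circ e_{\zeta\alpha}\quad(\zeta<\alpha),\qquad
\eta_{\mu\alpha}\circ e_{\alpha\beta}\quad(\alpha<\beta<\gamma).$$
Here $\eta_{\zeta\alpha}$ is the function on ordinals obtained by evaluating
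a fixed list of $R(\zeta,\alpha)$-names at $(G|\alpha)_\zeta$. The definition
requires the lists to satisfy the following.
\begin{itemize}
\item[(a)] For $\alpha>\mu$ we have
$\eta_{\alpha\gamma}=\rho_{\alpha\gamma}\circ\eta_{\mu\alpha}$, where
$\rho_{\alpha\gamma}$ is the value of a fixed name at $G_\alpha$.
\item[(b)] $j$ sends the system $\langle\pi_{\alpha\kappa}:\alpha<\kappa\rangle$
to $\langle\pi_{\alpha\lambda}:\alpha<\lambda\rangle$. In particular
$j(R(\kappa,\lambda))=R(\lambda,\theta)$.
\end{itemize}
We take nothing from \cite{es} beyond this description of the poset and its
projections. The next lemma comes from \cite[Lemma~26]{eh}, and we include
the argument.

\begin{lem}\label{union}
Let $\delta\in\{\kappa,\lambda\}$. Let $j$ lift to $V[G]\to M[K]$, where $G$
is generic for a poset contained in $V_\delta$ that keeps $\delta$ regular. If
$H\in M[K]$ is a filter on $E=E(\delta,j(\delta))^{V[G]}$, then the
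coordinatewise union $\bigcup j[H]$ is a condition in $j(E)$.
\end{lem}

\begin{proof}
The members of $E$ have names in $V_{j(\delta)}$, and $G=j^{-1}[K]$. So
$j|V_\theta\in M$ gives $j|E\in M[K]$. The domain of $\bigcup j[H]$ is a union
of at most $j(\delta)$ Easton sets lying above $j(\delta)$, and so it is
Easton. Each $\xi$ in it is below $j(\nu)$ for some $\nu<j(\delta)$. Then
$j(q)(\xi)$ depends only on $q|\nu$, for which there are fewer than
$j(\delta)$ possibilities. Hence the union at $\xi$ has length $<j(\delta)$.
\end{proof}

\begin{proof}[Proof of the theorem of Eskew and Shioya]
Let $K\subset P(\lambda)$ be generic, and put $G=K|\kappa$ and
$F=K_\kappa\subset R(\kappa,\lambda)$. For $\gamma>\mu$ the poset $P(\gamma)$
is $\mu$-closed, and it is $\gamma$-cc by the argument of Lemma~\ref{cc}. The
filter $F$ is computed from $G$ and the arrays $e_{\alpha\beta}$ with
$\beta\ge\kappa$, which come from a $\kappa$-closed factor of $P(\lambda)$. So
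$\mu$, $\kappa$ and $\lambda$ stay regular in $V[F]$, while the arrays of $F$
collapse the cardinals between them. In $V[F]$ the poset $E(\lambda,\theta)$
is $\lambda$-closed and $\theta$-cc, and makes $\theta=\lambda^+$. It remains
to lift $j$.

Since $j$ fixes $P(\kappa)$ pointwise, it lifts to $V[G]\to M[K]$. Fix
$\alpha<\kappa$. By (b), $j$ restricts to $V[G_\alpha]\to M[K_\alpha]$. Let
$H_\alpha\subset E(\kappa,\lambda)^{V[G_\alpha]}$ be the filter added by $F$
at the index $\alpha$. We claim that $H_\alpha$ is computed from $K_\alpha$ by
a rule in $M$ that does not depend on $K$. For $\alpha=\mu$ this is clear, as
$K_\mu=K$. For $\alpha>\mu$, (a) shows that the array of $H_\alpha$ is
$$\rho_{\alpha\kappa}\circ(\eta_{\mu\alpha}\circ e_{\alpha\kappa}).$$
The array in parentheses is one of those of $K_\alpha$, and
$\rho_{\alpha\kappa}$ is read off from $G_\alpha=j^{-1}[K_\alpha]$. This proves
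the claim. By Lemma~\ref{union} there is thus an $R(\alpha,\lambda)$-name
$q^*(\alpha)$ for the condition $\bigcup j[H_\alpha]$.

Next let $\dom r^*$ be the union of the sets $j(d)$, for $d$ an Easton set of
indices in $(\kappa,\lambda)$. This is a union of $\lambda$ Easton sets above
$\lambda$, and so it is Easton. For $\beta\in\dom r^*$ consider the conditions
$j(r)(\beta)^K$ with $(p,q,r)\in F$ and $\beta\in\dom j(r)$. They form a
directed set, because $F$ is directed and $j(p)=p\in K$. There are at most
$\lambda<\beta$ of them, so their coordinatewise union is a condition. Let
$r^*(\beta)$ be a $P(\lambda)$-name for it. Then
$(1,q^*,r^*)\in R(\lambda,\theta)$.

Now take a generic $\bar F\subset R(\lambda,\theta)$ containing $(1,q^*,r^*)$.
Let $K$ be its first component, and define $F$ as above. If $(p,q,r)\in F$,
then $\dom j(q)=\dom q$, and $j(q)(\alpha)^{K_\alpha}\in j[H_\alpha]$ for each
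$\alpha\in\dom q$. So some $p'\le p$ in $K$ forces $q^*$ and $r^*$ to extend
$j(q)$ and $j(r)$ at every index. This gives $(p',q^*,r^*)\le j(p,q,r)$.
Hence $j[F]\subset\bar F$, and $j$ lifts to $V[F]\to M[\bar F]$.

At the index $\kappa$, the filter $\bar F$ adds a $V[F]$-generic
$H\subset E(\lambda,\theta)^{V[F]}$. Our master condition is trivial at this
index and on $P(\lambda)$, so we can arrange that $F*H$ contains any given
condition. By Lemma~\ref{union} we may force below $\bigcup j[H]$ and lift $j$
to $V[F*H]$. The last paragraph of \S6 now finishes the proof.
\end{proof}

\end{document}
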